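\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,indentfirst}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\al{\alpha}
\def\ga{\gamma}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\la{\lambda}
\def\La{\Lambda}
\def\Om{\Omega}
\def\pa{\partial}
\def\ov{\overline}
\def\wt{\widetilde}
\def\cO{\mathcal O}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\dv{\mathrm{div}}
\def\Re{\mathrm{Re}\,}

\title{\Large\bf One interior point observation determines a multi-term time-fractional diffusion equation for almost every initial value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

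\begin{abstract}
In this paper, we study an inverse problem for the multi-term time-fractional diffusion equation with smooth $x$-dependent coefficients in any spatial dimension. We prove that, for almost every initial value of a given finite smoothness, the solution at one interior point over an arbitrarily short time interval determines the domain, the position of the point, the number and the orders of the time derivatives, and all the coefficients up to a common constant factor. We assume that the orders are rationally independent and that the reflected rays from the point reach a dense part of the domain, as they do in the convex case. The diffusion matrix is isotropic, or else arbitrary if the rays arrive from enough directions. The exceptional set of initial values does not depend on the equation, and the initial value has to be known only modulo smooth functions. The heat equation is included. By the Laplace transform we pass to a wave kernel, and we compare the rank produced by its singularities with the metric entropy of the set of smooth equations.
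\end{abstract}

\section{Introduction}

Tracer experiments in heterogeneous aquifers show heavy tails which Fick's law does not reproduce (Adams and Gelhar \cite{AG92}). A standard macroscopic description of such transport (Metzler and Klafter \cite{MK00}) replaces the time derivative in the diffusion equation by the Caputo derivative
$$
\pa_t^\al g(t)=\frac1{\Gamma(1-\al)}\int_0^t(t-\tau)^{-\al}g'(\tau)\,d\tau,\qquad 0<\al<1 .
$$
We also write $\pa_t^1=\pa_t$. If several trapping mechanisms are present and their strengths vary in space, one is led to the initial-boundary value problem
\begin{equation}\label{ibvp}
\left\{
\begin{alignedat}{2}
&\sum_{j=1}^\ell q_j(x)\pa_t^{\al_j}u=\dv(K(x)\nabla u)+b(x)u,&\quad&(x,t)\in\Om\times(0,\infty),\\
&u(x,0)=u_0(x),&&x\in\Om,\\
&u(x,t)=0,&&(x,t)\in\pa\Om\times(0,\infty),
\end{alignedat}\right.
\end{equation}
where $\Om\subset\R^d$ is a bounded domain, $K$ is a positive definite matrix function and $0<\al_\ell<\dots<\al_1\le1$.

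For the forward problem, see Sakamoto and Yamamoto \cite{SY11} in the case $\ell=1$, and Luchko \cite{L11} and Li, Liu and Yamamoto \cite{LLY15} in the case of constant $q_j$. Our starting point is the paper of Li, Huang and Yamamoto \cite{LHY}, which treats $x$-dependent $q_j$. They prove the well-posedness, the analyticity in time and the long-time asymptotics, and apply these to an inverse problem. If $d\le3$, the domain and the coefficients are known, and $u_0$ is known and has a fixed sign, then the values $u(x_0,t)$, $0<t<T$, at one point $x_0\in\Om$ determine $\al_1,\dots,\al_\ell$.

In applications the coefficients are no better known than the orders. One therefore wants to know how much of the equation is contained in this observation. For $d\ge2$ a count of variables suggests that the answer is very little, since the datum is one function of one variable and the unknowns are several functions of $d$ variables.

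In this paper, we show that for almost every initial value the observation contains the whole equation, together with $\Om$ and $x_0$, under an arithmetic condition on the orders and a visibility condition on the medium. The count of variables is misleading for the following reason. The observation determines the trace at $x_0$ of a solution of a wave equation. If the initial value is random and of finite smoothness, this trace contains about $N$ independent random numbers at frequencies below $N$. On the other hand, a smooth equation is described with an error $N^{-M}$ by far fewer than $N$ parameters. Hence it is too unlikely that any second equation reproduces the trace.

In Section \ref{sec-main} we formulate the problem, review the earlier work and state the main results. Section \ref{sec-forward} deals with the forward problem and the associated wave kernel. The uniqueness theorem is proved in Section \ref{sec-inverse}, and Section \ref{sec-rem} collects some conclusions and open problems.

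\section{Settings and main results}\label{sec-main}

Throughout the paper we fix integers $d\ge1$, $m\ge1$ and a cube $\cO=(-L,L)^d$, which will contain all the domains.

\begin{defi}[System]\label{def-sys}
A system $\Theta$ consists of the following objects:
\begin{itemize}
\item a connected open set $\Om$ with $C^\infty$ boundary and $\ov\Om\subset\cO$, and a point $x_0\in\Om$;
\item an integer $\ell\ge1$ and orders $0<\al_\ell<\dots<\al_1\le1$;
\item real $K,b,q_1,\dots,q_\ell,h$ of class $C^\infty(\ov\Om)$, where $K$ is symmetric and positive definite on $\ov\Om$, $q_1>0$ on $\ov\Om$, $b\le0$, and $q_j\ge0$, $q_j\not\equiv0$ for $j\ge2$.
\end{itemize}
Given $a\in C^m(\ov\cO)$, the initial value of the system is $u_0=a|_\Om+h$.
\end{defi}

The sign conditions are those of \cite{LHY}. We regard $a$ as known and $h$ as an unknown smooth error; $h=0$ is the case of a known initial value. The objects attached to a second system $\wt\Theta$ carry a tilde. We set
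$$
G=\frac K{q_1},\qquad p_j=\frac{q_j}{q_1},\qquad Av=-\frac1{q_1}\big(\dv(K\nabla v)+bv\big),\qquad Z(s)=\sum_{j=1}^\ell s^{\al_j}p_j .
$$
With the Dirichlet condition, $A$ is positive and self-adjoint in $L^2(\Om;q_1dx)$. Let $0<\la_1<\la_2\le\cdots$ be its eigenvalues and $\phi_n$ real orthonormal eigenfunctions, with $\phi_1>0$. The Laplace transform turns \eqref{ibvp} into $(A+Z(s))\widehat u(s)=s^{-1}Z(s)u_0$. Accordingly (cf.\ \cite[Section 3.2]{LHY} and \cite{KSY18}), the solution of \eqref{ibvp} is
\begin{equation}\label{sol}
u(\cdot,t)=\frac1{2\pi i}\int_{\Gamma_0}e^{st}s^{-1}(A+Z(s))^{-1}Z(s)u_0\,ds,
\end{equation}
where $\Gamma_0$ is the boundary of $\{|s|>1,\ |\arg s|<2\pi/3\}$, oriented upwards. We shall see that $u(\cdot,t)\in C^1(\ov\Om)$ for $t>0$.

\begin{prob}\label{prob}
Let $T>0$ and $a\in C^m(\ov\cO)$ be given. Determine $\Om$, $x_0$, $\ell$, $\al_j$, $q_j$, $K$ and $b$ from $u(x_0,t)$, $0<t<T$.
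\end{prob}

For $d=1$, coefficients have been recovered from an observation at one point by Pierce \cite{P79} for the heat equation and by Cheng, Nakagawa, Yamamoto and Yamazaki \cite{CNYY09} for one fractional derivative. In higher dimensions, scalar observations have been used to recover the orders and constant weights; see Li and Yamamoto \cite{LY15}, \cite{LHY} and, for unknown media, Jin and Kian \cite{JK21} and Ashurov and Shamuratov \cite{AS26}. The known results on $x$-dependent coefficients use more data. Li, Imanuvilov and Yamamoto \cite{LIY16} determine the $\al_j$ and $q_j$ from the Dirichlet-to-Neumann map; see also \cite{KOSY18,KSY18}. Kian, Li, Liu and Yamamoto \cite{KLLY21} and Kian \cite{K22} need only one boundary input, but it is specially constructed and the response is recorded on an open part of the boundary. For the heat equation with a given initial value, Imanuvilov and Yamamoto \cite{IY24} determine the potential from data on a subboundary, if the Fourier coefficients of the initial value decay fast enough. Closest in spirit to our work are the papers of Helin, Lassas and Oksanen \cite{HLO12,HLO14} on the wave equation with one pseudorandom or white noise source, where the wave is observed on a hypersurface. To our knowledge, Problem \ref{prob} has not been solved for $d\ge2$, even for the potential in the heat equation.

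Next we explain the words ``almost every''. We regard $\cO$ as a subset of the torus $\T=(\R/4L\mathbb Z)^d$. Let $\{\psi_n\}$ be the real trigonometric orthonormal basis of $L^2(\T)$, let $(1-\Delta)\psi_n=\mu_n\psi_n$, and put
\begin{equation}\label{xi}
\xi=\sum_n\mu_n^{-\ga/2}\xi_n\psi_n,\qquad\ga=m+d+1,
\end{equation}
where the $\xi_n$ are independent standard Gaussian variables. The series converges in $C^m$ almost surely.

\begin{defi}
A Borel set $\cN\subset C^m(\ov\cO)$ is negligible if $\mathbb P(a_0+\ve\xi\in\cN)=0$ for every $a_0\in C^m(\ov\cO)$ and every $\ve>0$.
\end{defi}

The complement of a negligible set is dense, and it is prevalent in the sense of Hunt, Sauer and Yorke \cite{HSY92}.

A \emph{ray} of $\Theta$ is a unit speed geodesic of the metric $G^{-1}$ which starts at $x_0$ and is reflected at $\pa\Om$ by the usual law. We follow it only as long as it has met $\pa\Om$ finitely many times, each time transversally. We say that it \emph{reaches} $(y,\eta)\in\Om\times\R^d$ at the time $t_1>0$ if its position is $y$ and its velocity is $G(y)\eta$ at that time. Let $\cR$ be the set of all $(y,\eta)$ reached by rays. We shall use two visibility conditions, the second of which implies the first.
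\begin{itemize}
\item[(V)] The points $y$ with $(y,\eta)\in\cR$ for some $\eta$ are dense in $\Om$.
\item[(V$'$)] For $y$ in a dense subset of $\Om$, the only quadratic form which vanishes on $\{\eta;\ (y,\eta)\in\ov\cR\}$ is zero.
\end{itemize}

\begin{thm}[Uniqueness]\label{thm-main}
There is a negligible set $\cN\subset C^m(\ov\cO)$, depending only on $d$, $m$ and $\cO$, with the following property. Let $a\in C^m(\ov\cO)\setminus\cN$, and let $\Theta,\wt\Theta$ be two systems with positive initial values $a+h$ and $a+\wt h$. Assume that
\begin{itemize}
\item[{\rm(a)}] $\al_1,\dots,\al_\ell$ are linearly independent over $\mathbb Q$, and either the same is true of $\wt\al_1,\dots,\wt\al_{\wt\ell}$ or $\wt\ell\le\ell$;
\item[{\rm(b)}] either $\Theta$ satisfies {\rm(V)} and $\wt K(x)$ is a scalar multiple of $K(x)$ for each $x\in\Om\cap\wt\Om$, or $\Theta$ satisfies {\rm(V$'$)}.
\end{itemize}
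If $u(x_0,t)=\wt u(\wt x_0,t)$ for $0<t<T$ with some $T>0$, then
$$
\wt\Om=\Om,\qquad\wt x_0=x_0,\qquad\wt\ell=\ell,\qquad\wt\al_j=\al_j\quad(1\le j\le\ell),
$$
and there is a constant $c>0$ such that $(\wt K,\wt b,\wt q_1,\dots,\wt q_\ell)=c\,(K,b,q_1,\dots,q_\ell)$ in $\Om$.
\end{thm}

Multiplying the equation by $c$ does not change $u$, so this factor cannot be avoided. No visibility is required of $\wt\Theta$, and neither system is required to be generic. The rational independence holds for almost all orders and is automatic for $\ell=1$.

\begin{rem}
Condition {\rm(V)} holds if $d=1$, and if $G$ is constant and $\Om$ is star-shaped with respect to $x_0$. It also holds for every $x_0$ if $\pa\Om$ is strictly convex for the metric $G^{-1}$, because a shortest curve between two interior points is then an interior geodesic. Caustics and trapped rays are allowed. Condition {\rm(V$'$)} holds if one ray is dense in the phase space, hence for almost every $x_0$ if the billiard flow is ergodic. It also holds in a disk with $G=I$ for every $x_0$ other than the center. Indeed, $\ov\cR$ then contains all the unit covectors whose angular momentum is small enough.
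\end{rem}

We record two special cases. The first is in the setting of \cite{LHY}, and the second contains the heat equation.

\begin{coro}
Let $a\notin\cN$ be positive. Consider the equations
$$
\pa_t^{\al_1}u+\sum_{j=2}^\ell q_j(x)\pa_t^{\al_j}u=\Delta u+b(x)u,\qquad u(\cdot,0)=a,
$$
as in Definition \ref{def-sys}, in convex domains and with rationally independent orders. In this class, $u(x_0,\cdot)|_{(0,T)}$ determines $\Om$, $x_0$, $\ell$, $\al_1,\dots,\al_\ell$, $q_2,\dots,q_\ell$ and $b$.
\end{coro}

\begin{coro}
Let $a\notin\cN$ be positive and $0<\al\le1$. Consider
$$
\rho(x)\pa_t^\al u=\dv(\sigma(x)\nabla u)+b(x)u,\qquad u(\cdot,0)=a,
$$
with smooth scalar $\rho,\sigma>0$ and $b\le0$. If $\pa\Om$ is strictly convex for the metric $(\rho/\sigma)dx^2$, then $u(x_0,\cdot)|_{(0,T)}$ determines $\al$, $\Om$, $x_0$ and, up to a common constant factor, $\rho,\sigma,b$ among all equations of this form.
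\end{coro}

\begin{rem}
Some initial values must be excluded: for $u_0\equiv1$, a rigid motion of the whole system does not change the observation. Moreover, {\rm(V)} alone does not suffice for a general matrix $K$. Let $\Om$ be the unit ball, $d\ge2$, $x_0=0$, $b=0$ and $q_j$ constant, and take
$$
K=I,\qquad\wt K=I+\mu(x)\big(I-|x|^{-2}xx^{\mathsf T}\big),\qquad0\le\mu\in C_0^\infty(\Om\setminus\{0\}).
$$
The Green function of $A+Z(s)$ with pole at $0$ is radial, and $\wt K\nabla v=\nabla v$ for radial $v$. Hence it is also the Green function of $\wt A+Z(s)$, and $u(0,t)=\wt u(0,t)$ for every common initial value.
\end{rem}

Three ingredients of the proof have a history. The passage from a diffusion equation to a wave equation through the Laplace transform is classical; see \cite{KOSY18} for the fractional case. Expansions in powers of $s$ are used to identify orders in \cite{LIY16,LHY}, and the irrationality of an order is used to separate unknowns by Janno \cite{J26}. The comparison of covering numbers with small ball probabilities comes from the embedding theorems of Sauer, Yorke and Casdagli \cite{SYC91} and Hunt and Kaloshin \cite{HK99}, which concern finite-dimensional sets. Our set of unknowns is infinite-dimensional, and the quantitative rank estimate of Lemma \ref{lem-rank} makes up for this.

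\section{Forward problem}\label{sec-forward}

In Section \ref{sec-lap} we show that the observation determines its Laplace transform. In Section \ref{sec-wave} we introduce the wave kernel and prove the rank estimate. The letter $C$ denotes constants independent of the variables $s$, $k$, $N$ and of the test functions.

\subsection{Analyticity and the Laplace transform}\label{sec-lap}

\begin{lem}\label{lem-res}
Let $Z\in L^\infty(\Om;\C)$, and let $A+Z$ have an inverse in $L^2(\Om)$ of norm at most $C_0$. Then
$$
\|(A+Z)^{-1}g\|_{W^{2,d+1}(\Om)}\le C(1+\|Z\|_{L^\infty(\Om)})^{d+1}\|g\|_{L^{d+1}(\Om)} .
$$
Here $C$ depends only on $\Om$, $C_0$, the $C^1$-norms of $K,q_1,b$ and positive lower bounds for $K,q_1$.
\end{lem}

\begin{proof}
Let $v=(A+Z)^{-1}g$ and $2\le p\le d+1$. If $v\in L^p$, then elliptic regularity \cite[Chapter 9]{GT} gives
$$
\|v\|_{W^{2,p}}\le C\big(\|g\|_{L^p}+(1+\|Z\|_{L^\infty})\|v\|_{L^p}\big).
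$$
We start from $p=2$ and alternate this estimate with the Sobolev embedding. At most $d$ steps lead to $p=d+1$.
\end{proof}

Recall that $W^{2,d+1}(\Om)\subset C^1(\ov\Om)$. Let $|\arg s|<3\pi/4$. The numbers $1,s^{\al_1},\dots,s^{\al_\ell}$, multiplied by $e^{-i\al_1(\arg s)/2}$, have arguments in $(-3\pi/8,3\pi/8)$. Since $p_j\ge0$, the form of $A+Z(s)$ multiplied by the same factor is uniformly coercive, and Lemma \ref{lem-res} applies to $Z(s)$. Thus the integrand of \eqref{sol} without the factor $e^{st}$ is holomorphic with values in $C^1(\ov\Om)$ and grows at most polynomially. It follows that $u:(0,\infty)\to C^1(\ov\Om)$ is analytic.

For $z=(z_1,\dots,z_\ell)$ we put, whenever the inverse exists,
\begin{equation}\label{H}
H(z)=\Big[\Big(A+\sum_jz_jp_j\Big)^{-1}\sum_jz_jp_j\,u_0\Big](x_0),
\end{equation}
and we write $s^\al=(s^{\al_1},\dots,s^{\al_\ell})$.

\begin{lem}\label{lem-lap}
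If $u(x_0,t)=\wt u(\wt x_0,t)$ for $0<t<T$, then $H(s^\al)=\wt H(s^{\wt\al})$ for all $s>0$.
\end{lem}

\begin{proof}
Let $\Phi(s)=s^{-1}(H(s^\al)-\wt H(s^{\wt\al}))$. By the analyticity, $\int_{\Gamma_0}e^{st}\Phi(s)\,ds=0$ for all $t>0$. Integration by parts gives the same identity for each derivative $\Phi^{(n)}$. For large $n$, Cauchy's estimates yield $\Phi^{(n)}(s)=O(|s|^{-2})$ on $\Gamma_0$ and to the right of it. We may then deform $\Gamma_0$ to the line $\Re s=2$. The integral over this line vanishes for $t\le0$ as well, by Cauchy's theorem. Hence $\Phi^{(n)}=0$ by Fourier inversion, and $\Phi$ is a polynomial. For $s>0$ the maximum principle gives $|H(s^\al)|\le\|u_0\|_{L^\infty}$, and similarly for $\wt H$. So $\Phi(s)\to0$ as $s\to+\infty$, and $\Phi=0$.
\end{proof}

\subsection{The wave kernel and its rank}\label{sec-wave}

Let $R_z=(A+z)^{-1}$. For $v\in L^{d+1}(\Om)$ and $z\in\C\setminus(-\infty,-\la_1]$ we define
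$$
H_1(z;v)=[R_zv](x_0),\qquad H_j(z;v)=[R_z\,p_j(1-zR_z)v](x_0)\quad(2\le j\le\ell).
$$
These functions are holomorphic in $z$, and by \eqref{H} they satisfy
\begin{equation}\label{Hj}
H(z,0,\dots,0)=zH_1(z;u_0),\qquad(\pa_{z_j}H)(z,0,\dots,0)=H_j(z;u_0)\quad(j\ge2).
\end{equation}
If $\Re k=1$ and $\la\ge0$, then $|k^2+\la|=|k+i\sqrt\la|\,|k-i\sqrt\la|\ge1$. By Lemma \ref{lem-res}, $H_j(k^2;v)$ grows at most polynomially on this line. So for $f\in C_0^\infty(0,\infty)$ we can set
\begin{equation}\label{La}
\La_j(v,f)=\frac1{2\pi i}\int_{\Re k=1}F(k)\,k\,H_j(k^2;v)\,dk,\qquad F(k)=\int_0^\infty f(t)e^{kt}\,dt .
\end{equation}
The functional $\La_j(\cdot,f)$ is bounded on $L^{d+1}(\Om)$, and it is real for real $v$ and $f$. If $v$ is defined on $\cO$, it is understood to be restricted to $\Om$.

We introduce the distribution
$$
W(x,t)=q_1(x)\sum_n\cos(\sqrt{\la_n}\,t)\,\phi_n(x_0)\phi_n(x).
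$$
It solves $(\pa_t^2+A^{\mathsf T})W=0$ with the Dirichlet condition and the Cauchy data $(\delta_{x_0},0)$, where $\mathsf T$ denotes the formal transpose with respect to $dx$. For $f\in C_0^\infty(0,\infty)$, the function $W_f=\int f(t)W(\cdot,t)\,dt$ is smooth on $\ov\Om$.

\begin{lem}\label{lem-id}
For $\vp\in C_0^\infty(\Om)$, $f\in C_0^\infty(0,\infty)$ and $2\le j\le\ell$, we have
\begin{align}
&\La_1(\vp,f)=\int_\Om W_f\,\vp\,dx,\label{id1}\\
&\La_1(A\vp,f)+\La_1(\vp,f'')=0,\label{id2}\\
&\La_j(A\vp,f)+\La_j(\vp,f'')=\int_\Om W_f\,p_jA\vp\,dx.\label{id3}
\end{align}
\end{lem}

\begin{proof}
The eigenfunction expansion of $\vp$ converges uniformly, and $k/(k^2+\la)$ is the Laplace transform of $\cos(\sqrt\la\,t)$. This gives \eqref{id1}. Replacing $f$ by $f''$ multiplies $F$ by $k^2$. Now \eqref{id2} and \eqref{id3} follow from
$$
H_1(z;(A+z)\vp)=\vp(x_0),\qquad H_j(z;(A+z)\vp)=H_1(z;p_jA\vp)
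$$
and from $\int_{\Re k=1}F(k)k\,dk=-2\pi if'(0)=0$.
\end{proof}

We shall use two classical facts.

\begin{lem}\label{lem-known}
{\rm(i)} For all $\mu\ge0$,
$$
\sum_{\mu\le\sqrt{\la_n}<\mu+1}\phi_n(x_0)^2\le C(1+\mu)^{d-1}.
$$
{\rm(ii)} Let a ray reach $(y,\eta)$ at the time $t_1$. Then there is $\tau\in\{1,-1\}$ such that $W$ is not microlocally of class $H^\sigma$ at $(y,t_1;\eta,\tau)$ for any $\sigma\ge-d/2$.
\end{lem}

Part (i) is a consequence of the local Weyl law with remainder at an interior point \cite[Section 17.5]{H3}. Part (ii) is the propagation of singularities. Indeed, $\delta_{x_0}$ fails to be in $H^{-d/2}$ in every direction, so the assertion holds for small $t_1$ by the theory of the Cauchy problem \cite[Chapter 23]{H3}. Microlocal $H^\sigma$-regularity is invariant along interior bicharacteristics \cite[Theorem 26.1.4]{H4} and under transversal reflection; see \cite{T75} and \cite[Section 24.2]{H3}. (The $H^\sigma$ form of the reflection theorem follows from the $C^\infty$ form by subtracting a solution with compactly supported Cauchy data in $H^\sigma\times H^{\sigma-1}$.)

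Let $E_N$ be the space of real $2\pi$-periodic trigonometric polynomials of degree at most $N$, with the norm $\|g\|$ of $L^2(0,2\pi)$. From now on $N$ runs through the powers of $2$, and
$$
M=(d+4)(\ga+3).
$$
Functions with compact support in $\cO$ are regarded as functions on $\T$, and $\|\cdot\|_\sigma$ is the norm of $H^\sigma(\T)$.

\begin{lem}[Rank estimate]\label{lem-rank}
Let a ray reach $(y,\eta)$ at the time $t_1$. Let $P$ be a differential operator of order $r\in\{0,1,2\}$ with smooth real coefficients in a neighborhood $U\subset\Om$ of $y$, whose symbol of order $r$ does not vanish at $(y,\eta)$. Let $\zeta\in C_0^\infty(U)$ and $\chi\in C_0^\infty(0,\infty)$ be real, with $\zeta(y)\chi(t_1)\ne0$ and with $\mathrm{supp}\,\chi$ contained in an interval of length less than $2\pi$. Then for infinitely many $N$ there is a subspace $E_N'\subset E_N$ such that $\dim E_N'\ge2N^{1/2}$ and
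$$
\|\zeta P^{\mathsf T}W_{\chi g}\|_{-\ga-2}\ge N^{1-M}\|g\|,\qquad g\in E_N'.
$$
\end{lem}

\begin{proof}
We define $T_N:E_N\to L^2(\T)$ by $T_Ng=\zeta P^{\mathsf T}W_{\chi g}$, and compare its operator norm with its Hilbert--Schmidt norm.

Let $f=\chi g$, let $\widehat f$ be its Fourier transform, and let $\nu\in\{0,1,2,3\}$. By Lemma \ref{lem-known}(i) and the Sobolev inequality on unit intervals,
\begin{align*}
\|W_f\|_{H^\nu(\Om)}^2&\le C\sum_n(1+\la_n)^\nu\,|\widehat f(\sqrt{\la_n})|^2\phi_n(x_0)^2\\
&\le C\int_{\R}(1+|\mu|)^{2\nu+d-1}\big(|\widehat f(\mu)|^2+|\widehat f\,'(\mu)|^2\big)\,d\mu\le CN^{2\nu+d-1}\|g\|^2 .
\end{align*}
Therefore
\begin{equation}\label{op}
\|T_Ng\|_0^2\le CN^{2r+d-1}\|g\|^2,\qquad\|T_Ng\|_1^2\le CN^{d+5}\|g\|^2 .
\end{equation}

Next we claim that
\begin{equation}\label{hs}
\|T_N\|_{\rm HS}^2\ge N^{2r+d-1/4}\qquad\mbox{for infinitely many }N.
\end{equation}
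Put $V=\chi(t)\zeta(x)P^{\mathsf T}W$. Its Fourier coefficients in $t$ are $V_n=\zeta P^{\mathsf T}W_{\chi e^{-int}}$, and $2\pi\|T_N\|_{\rm HS}^2=\sum_{|n|\le N}\|V_n\|_0^2$. If \eqref{hs} fails, then
$$
\sum_n(1+|n|)^{2\sigma}\|V_n\|_0^2<\infty\qquad\mbox{for }\sigma=-r-\frac d2+\frac1{16}.
$$
Thus $V\in H^\sigma(\R;L^2(\R^d))$, and this space is contained in $H^\sigma(\R^{d+1})$ because $\sigma<0$. As an operator in $(x,t)$, $\chi\zeta P^{\mathsf T}$ is elliptic of order $r$ at $(y,t_1;\eta,\pm1)$. Hence $W$ is microlocally of class $H^{-d/2+1/16}$ at these points, which contradicts Lemma \ref{lem-known}(ii). This proves \eqref{hs}.

Take a large $N$ for which \eqref{hs} holds. The operator $T_N$ has $2N+1$ singular values. Those whose square is at most $N^{2r+d-2}$ contribute at most $3N^{2r+d-1}$ to $\|T_N\|_{\rm HS}^2$. By \eqref{op} and \eqref{hs}, the number of the others is at least $N^{3/4}/C\ge2N^{1/2}$. Let $E_N'$ be the span of the corresponding right singular vectors. For $g\in E_N'$ with $\|g\|=1$ we have $\|T_Ng\|_0\ge N^{-1/2}$ and $\|T_Ng\|_1\le N^{d+3}$. The interpolation inequality
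$$
\|v\|_0^{\ga+3}\le\|v\|_{-\ga-2}\,\|v\|_1^{\ga+2}
$$
now gives $\|T_Ng\|_{-\ga-2}\ge N^{-(\ga+3)/2-(d+3)(\ga+2)}\ge N^{1-M}$.
\end{proof}

\section{Inverse problem}\label{sec-inverse}

In this section we prove Theorem \ref{thm-main}. We first recover the orders and the numbers $\La_j(u_0,f)$. We then construct the set $\cN$, and finally we recover the remaining unknowns one after another.

\subsection{Determination of the orders}

\begin{lem}\label{lem-orders}
Assume {\rm(a)}, $u_0>0$, $\wt u_0>0$ and $u(x_0,t)=\wt u(\wt x_0,t)$ for $0<t<T$. Then $\wt\ell=\ell$, $\wt\al_j=\al_j$ for all $j$, $\wt\la_1=\la_1$, and
\begin{equation}\label{data}
\La_j(u_0,f)=\wt\La_j(\wt u_0,f),\qquad1\le j\le\ell,\quad f\in C_0^\infty(0,\infty).
\end{equation}
\end{lem}

\begin{proof}
Since $A^{-1}$ is bounded on $C(\ov\Om)$, the Neumann series gives, for small $z$,
$$
H(z)=\sum_{n=1}^\infty(-1)^{n-1}\Big[\Big(A^{-1}\sum_jz_jp_j\Big)^nu_0\Big](x_0)=\sum_{|\nu|\ge1}c_\nu z^\nu .
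$$
The coefficient of $z_j$ is $[A^{-1}(p_ju_0)](x_0)$, which is positive by the strong maximum principle. Let $S=\{\nu\cdot\al;\ |\nu|\ge1\}$ be the additive semigroup generated by the $\al_j$. Then $H(s^\al)$ is a convergent series in the powers $s^\beta$, $\beta\in S$, for small $s>0$. The sets $S$ and $\wt S$ are locally finite. So by Lemma \ref{lem-lap} each power $s^\beta$ has the same total coefficient in $H(s^\al)$ and in $\wt H(s^{\wt\al})$.

Call $\beta\in S$ irreducible if it is not a sum of two elements of $S$. Such a $\beta$ is one of the $\al_j$, and its total coefficient is the positive coefficient of $z_j$. Hence $\beta\in\wt S$. As the irreducible elements generate $S$, we obtain $S\subset\wt S$, and in the same way $\wt S\subset S$. By the rational independence, all the $\al_j$ are irreducible in $S=\wt S$, so they occur among the $\wt\al_j$. If $\wt\ell\le\ell$, the two sets of orders coincide. If the $\wt\al_j$ are rationally independent, they coincide by symmetry.

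Now the map $\nu\mapsto\nu\cdot\al$ is injective. Therefore $c_\nu=\wt c_\nu$ for all $\nu$, that is, $H=\wt H$ near $0\in\C^\ell$. By \eqref{Hj} and analytic continuation, $H_j(z;u_0)=\wt H_j(z;\wt u_0)$ on $\C\setminus(-\infty,0]$, and \eqref{data} follows from \eqref{La}. Finally, the meromorphic function $H_1(\cdot\,;u_0)$ has the residue $\phi_1(x_0)\int_\Om u_0\phi_1q_1\,dx>0$ at $-\la_1$. Thus $-\la_1$ is its largest pole, and $\wt\la_1=\la_1$.
\end{proof}

\subsection{Construction of the exceptional set}

For each open interval $I\subset(0,\infty)$ with rational endpoints and of length less than $2\pi$, we fix a real $\chi_I\in C_0^\infty(I)$ equal to $1$ on the middle half of $I$. We also fix an orthonormal basis $g_0,\dots,g_{2N}$ of $E_N$ consisting of normalized sines and cosines.

Let $(\Theta,\wt\Theta)$ be a pair of systems with the same $\ell$, and let $1\le j\le\ell$. For $a\in C^m(\ov\cO)$ we define the vector
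$$
Y(a)=Y^{\Theta,\wt\Theta}_{j,I,N}(a)=\Big(\La_j(a+h,f)-\wt\La_j(a+\wt h,f)\Big)_f\in\R^{4N+2},
$$
where $f$ runs through $\chi_Ig_n$ and $(\chi_Ig_n)''$, $0\le n\le2N$. It is a continuous affine function of $a$. Its linear part is given by
$$
\Delta_j(v,f):=\La_j(v,f)-\wt\La_j(v,f)=\int_\cO v\,D_f\,dx,
$$
where $D_f\in L^1(\cO)$ is supported in $\ov\Om\cup\ov{\wt\Om}$ and depends linearly on $f$. By \eqref{xi}, $\Delta_j(\xi,f)$ is a centered Gaussian variable of variance $\|D_f\|_{-\ga}^2$. Hence $Y(\xi)$ is a Gaussian vector. Identifying $\R^{4N+2}$ with $E_N\times E_N$, we see that its covariance matrix $\Sigma$ has the quadratic form
\begin{equation}\label{cov}
(g,g^*)\longmapsto\|D_{\chi_Ig+(\chi_Ig^*)''}\|_{-\ga}^2 .
\end{equation}

\begin{defi}
The pair $(\Theta,\wt\Theta)$ is $(j,I,N)$-separated if $\Sigma$ has at least $N^{1/2}$ eigenvalues greater than or equal to $N^{-2M}$.
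\end{defi}

\begin{lem}\label{lem-null}
There is a negligible set $\cN\subset C^m(\ov\cO)$ with the following property. If $a\notin\cN$ and if, for some $j$ and $I$, a pair is $(j,I,N)$-separated for infinitely many $N$, then $Y_{j,I,N}(a)\ne0$ for some $N$.
\end{lem}

\begin{proof}
{\it Step 1. Countably many bounded classes.} There are countably many smooth bounded domains $\Om_\iota$ such that the closure of every smooth bounded domain is diffeomorphic to some $\ov{\Om_\iota}$. (Approximate a defining function in $C^1(\ov\cO)$ by a polynomial with rational coefficients.) For each system we choose a diffeomorphism $\Psi:\ov{\Om_\iota}\to\ov\Om$. The pull-back by $\Psi$ transforms $A$ into an operator of the same form on $\Om_\iota$, with coefficients which we denote by $K^\sharp,q_1^\sharp,b^\sharp$. The functionals $\La_j(a+h,f)$ are determined by
$$
\theta=\big(\Psi,\ K^\sharp,\ q_1^\sharp,\ b^\sharp,\ p_2\circ\Psi,\dots,p_\ell\circ\Psi,\ h\circ\Psi;\ \Psi^{-1}(x_0)\big).
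$$
Let $\kappa\ge2$ be an integer, to be chosen in terms of $d$ and $m$. For positive integers $\ell,n$, let $\mathcal C(\iota,\ell,n)$ be the class of the systems for which all the functions in $\theta$ have $C^\kappa(\ov{\Om_\iota})$-norm at most $n$, and $K^\sharp\ge n^{-1}I$, $q_1^\sharp\ge n^{-1}$. Every system lies in such a class. On a class we use the distance $\mathrm{dist}(\theta,\theta')$ given by the $C^1$-norms for the functions and the Euclidean norm for the point. By the theorem of Kolmogorov and Tikhomirov \cite{KT59}, a class can be covered by
\begin{equation}\label{entropy}
\exp\big(C\delta^{-d/(\kappa-1)}\big)
\end{equation}
sets of diameter $\delta$, for each $0<\delta<1$.

{\it Step 2. Polynomial Lipschitz bounds.} Let $\theta,\theta'$ be in the same class, and let $A,A'$ now denote the pulled-back operators. The constant in Lemma \ref{lem-res} for $Z=k^2$, $\Re k=1$, is uniform on the class. Moreover
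\begin{gather*}
(A+k^2)^{-1}-(A'+k^2)^{-1}=(A+k^2)^{-1}(A'-A)(A'+k^2)^{-1},\\
\|A'-A\|_{W^{2,d+1}\to L^{d+1}}\le C\,\mathrm{dist}(\theta,\theta'),\qquad
\|a\circ\Psi-a\circ\Psi'\|_{L^\infty}\le C\|a\|_{C^1}\,\mathrm{dist}(\theta,\theta').
\end{gather*}
Using also $W^{2,d+1}\subset C^1$ to move the observation point, we obtain
$$
|H_j(k^2;a+h)-H_j'(k^2;a+h')|\le C|k|^{c_0}(1+\|a\|_{C^1})\,\mathrm{dist}(\theta,\theta'),
$$
with an integer $c_0$ depending only on $d$. For $f=\chi_Ig_n$ or $(\chi_Ig_n)''$, integration by parts gives $|F(k)|\le CN^{c_0+5}|k|^{-c_0-3}$. Put $c_1=c_0+6$. By \eqref{La}, on the product of two classes with the same $\ell$ the vector $Y_{j,I,N}(a)$ is a Lipschitz function of the pair, with constant at most
\begin{equation}\label{lip}
CN^{c_1}(1+\|a\|_{C^1}).
\end{equation}
We now choose $\kappa$ so that $d(M+c_1+1)/(\kappa-1)\le1/4$.

{\it Step 3. Union bound.} Fix $j$, $I$ and two classes with the same $\ell$. Put $\delta_N=N^{-M-c_1-1}$. By \eqref{entropy}, the set of the $(j,I,N)$-separated pairs in the product of these classes contains a $\delta_N$-net $\mathcal S_N$ with at most $\exp(CN^{1/4})$ elements. We define the closed sets
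$$
\mathcal B_N=\bigcup_{(\Theta,\wt\Theta)\in\mathcal S_N}\Big\{a\in C^m(\ov\cO);\ \big|Y^{\Theta,\wt\Theta}_{j,I,N}(a)\big|\le N^{-M-1/2}\Big\}.
$$
Let $a_0\in C^m(\ov\cO)$ and $\ve>0$. For a pair in $\mathcal S_N$, the coordinates of $Y(a_0+\ve\xi)$ in an orthonormal eigenbasis of $\Sigma$ are independent Gaussian variables. At least $N^{1/2}$ of them have a standard deviation of at least $\ve N^{-M}$. Whatever its mean is, each of these lies in $[-N^{-M-1/2},N^{-M-1/2}]$ with probability at most $\ve^{-1}N^{-1/2}$. Hence, for large $N$,
$$
\mathbb P(a_0+\ve\xi\in\mathcal B_N)\le\exp(CN^{1/4})\,2^{-N^{1/2}}.
$$
By the Borel--Cantelli lemma, $\limsup_N\mathcal B_N$ is negligible. Let $\cN$ be the union of these sets over the countably many choices of $j$, $I$ and the two classes.

Suppose that a pair is $(j,I,N)$-separated for infinitely many $N$, and that $Y_{j,I,N}(a)=0$ for all $N$. For each $N$ at which it is separated, take an element of $\mathcal S_N$ within the distance $\delta_N$. By \eqref{lip}, the vector of that element satisfies
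$$
|Y(a)|\le C(1+\|a\|_{C^1})N^{-M-1}\le N^{-M-1/2}
$$
if $N$ is large. Thus $a\in\mathcal B_N$ for infinitely many $N$, and $a\in\cN$.
\end{proof}

\subsection{Determination of the domain and the coefficients}

The next lemma combines Lemmas \ref{lem-rank} and \ref{lem-null}.

\begin{lem}\label{lem-symbol}
Let $a\notin\cN$, and let $\Theta,\wt\Theta$ have the same $\ell$ and satisfy \eqref{data}. Let $U\subset\Om$ be open, $J\subset(0,\infty)$ an open interval and $1\le j\le\ell$. Let $P,P_1,P_2$ be differential operators with smooth real coefficients in $U$, where $P_1,P_2$ have order at most $2$ and $P$ has order at most $r\le2$. Suppose that
\begin{equation}\label{rel}
\Delta_j(P_1\vp,f)+\Delta_j(P_2\vp,f'')=\int_\Om W_f\,P\vp\,dx,\qquad\vp\in C_0^\infty(U),\ f\in C_0^\infty(J).
\end{equation}
Then the symbol of order $r$ of $P$ vanishes at every $(y,\eta)$ with $y\in U$ which is reached by a ray of $\Theta$ at a time $t_1\in J$.
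\end{lem}

\begin{proof}
Suppose that it does not vanish at such a point. Choose a rational interval $I\subset J$ with $\chi_I(t_1)=1$, and a real $\zeta\in C_0^\infty(U)$ with $\zeta(y)=1$. We have $|\Delta_j(v,f)|\le\|D_f\|_{-\ga}\|v\|_\ga$. Taking $\vp=\zeta\psi$ with $\psi\in C^\infty(\T)$ in \eqref{rel}, we obtain by duality
$$
\|\zeta P^{\mathsf T}W_f\|_{-\ga-2}\le C\big(\|D_f\|_{-\ga}+\|D_{f''}\|_{-\ga}\big),\qquad f\in C_0^\infty(J).
$$
By Lemma \ref{lem-rank}, for infinitely many $N$ there is $E_N'\subset E_N$ with $\dim E_N'\ge2N^{1/2}$ and
\begin{equation}\label{low}
\|D_{\chi_Ig}\|_{-\ga}+\|D_{(\chi_Ig)''}\|_{-\ga}\ge2N^{-M}\|g\|,\qquad g\in E_N'.
\end{equation}

For these $N$ the pair is $(j,I,N)$-separated. Indeed, otherwise there is a subspace of $E_N\times E_N$ of codimension less than $N^{1/2}$ on whose unit sphere the form \eqref{cov} is less than $N^{-2M}$. The $g\in E_N$ for which both $(g,0)$ and $(0,g)$ belong to it form a subspace of codimension less than $2N^{1/2}$. This subspace contains a unit vector of $E_N'$, contrary to \eqref{low}.

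Lemma \ref{lem-null} now gives $Y_{j,I,N}(a)\ne0$ for some $N$, which contradicts \eqref{data}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-main}]
Let $\cN$ be the set of Lemma \ref{lem-null}. By Lemma \ref{lem-orders}, the orders coincide, $\wt\la_1=\la_1$, and \eqref{data} holds. Thus Lemma \ref{lem-symbol} is available. In both cases of (b), $\Theta$ satisfies (V). We take $J=(0,\infty)$ unless stated otherwise.

{\it Step 1. $\Om\subset\wt\Om$.} Let $U=\Om\setminus\ov{\wt\Om}$. For $\vp\in C_0^\infty(U)$ we have $\wt\La_1(\vp,f)=0$. By \eqref{id1}, the relation \eqref{rel} holds with $j=1$, $P=P_1=1$, $P_2=0$ and $r=0$. The symbol $1$ vanishes nowhere, so no ray enters $U$, and $U$ is empty by (V). Since $\wt\Om$ is the interior of its closure, $\Om\subset\wt\Om$.

{\it Step 2. $\wt x_0=x_0$.} Otherwise, by the finite speed of propagation, $\wt W=0$ in $U\times J$ for a small ball $U$ centered at $x_0$ and some $J=(0,t_2)$. Again \eqref{rel} holds with $j=1$, $P=P_1=1$ and $P_2=0$. This is impossible, since the rays are in $U$ at small positive times.

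{\it Step 3. $\wt G=G$ in $\Om$.} Let $\vp\in C_0^\infty(\Om)$. By \eqref{id2} for both systems and by \eqref{id1},
\begin{equation}\label{key}
\Delta_1(\wt A\vp,f)+\Delta_1(\vp,f'')=\La_1\big((\wt A-A)\vp,f\big)=\int_\Om W_f\,(\wt A-A)\vp\,dx .
\end{equation}
Lemma \ref{lem-symbol} with $U=\Om$, $P=\wt A-A$ and $r=2$ shows that
$$
(\wt G(y)-G(y))\eta\cdot\eta=0
$$
on $\cR$, and hence for all $(y,\eta)\in\ov\cR$ with $y\in\Om$. If $\wt K$ is a scalar multiple of $K$, then $\wt G(y)=G(y)$ at every point $y$ reached by a ray. Under (V$'$) the same equality holds on a dense set by definition. In both cases $\wt G=G$ in $\Om$ by continuity.

{\it Step 4. $\wt q_1=cq_1$ and $\wt K=cK$ in $\Om$.} Put $w=\log(\wt q_1/q_1)\in C^\infty(\ov\Om)$. Since
$$
A=-\dv(G\nabla\,\cdot\,)-(G\nabla\log q_1)\cdot\nabla-\frac b{q_1},
$$
Step 3 gives
\begin{equation}\label{diff}
\wt A-A=-(G\nabla w)\cdot\nabla-\Big(\frac{\wt b}{\wt q_1}-\frac b{q_1}\Big).
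\end{equation}
We apply Lemma \ref{lem-symbol} to \eqref{key} with $r=1$, and find $\nabla w(y)\cdot G(y)\eta=0$ on $\cR$. Here $G(y)\eta$ is the velocity of the ray. So $w$ is constant on each segment of a ray, and by continuity $w=w(x_0)$ along the whole ray. By (V), $w$ is constant. With $c=e^{w(x_0)}$ we obtain $\wt q_1=cq_1$ and $\wt K=\wt q_1\wt G=cK$.

{\it Step 5. $\wt b=cb$ in $\Om$.} Now \eqref{diff} is an operator of order $0$. Lemma \ref{lem-symbol} with $r=0$ and (V) show that it vanishes.

{\it Step 6. $\wt\Om=\Om$.} By Steps 4 and 5, the extension of $\phi_1$ by zero to $\wt\Om$ has the Rayleigh quotient $\la_1=\wt\la_1$ for $\wt A$. It is therefore a first eigenfunction of $\wt A$, and so it is positive everywhere in the connected set $\wt\Om$. This forces $\wt\Om=\Om$. In particular, $\wt A=A$ and $\wt W=W$.

{\it Step 7. $\wt q_j=cq_j$ for $j\ge2$.} Subtracting the identities \eqref{id3} for the two systems, we have
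$$
\Delta_j(A\vp,f)+\Delta_j(\vp,f'')=\int_\Om W_f\,(p_j-\wt p_j)A\vp\,dx .
$$
We apply Lemma \ref{lem-symbol} with $P=(p_j-\wt p_j)A$ and $r=2$. Since $A$ is elliptic, $p_j=\wt p_j$ at every point reached by a ray, and by (V) everywhere in $\Om$. Hence $\wt q_j=\wt p_j\wt q_1=cq_j$, and the theorem is proved.
\end{proof}

\begin{rem}
By the analyticity in time, it suffices to know $u(x_0,t_n)$ for distinct times $t_n$ converging to a positive limit. If the eigenvalues of $A$ are simple and no $\phi_n$ vanishes at $x_0$, then the residues of $H_1(\cdot\,;u_0)$ also give $\wt h=h$. In that case the smooth error in the initial value is determined as well.
\end{rem}

\section{Concluding remarks}\label{sec-rem}

In this paper, we returned to the one point observation which is used in \cite{LHY} to determine the fractional orders. We proved that for almost every initial value it also determines the $x$-dependent coefficients, the domain and the point of observation. The rational independence of the orders separates the contributions of the time derivatives, the singularities of the wave kernel produce many independent linear conditions on the initial value, and the smooth equations are too few to satisfy these conditions by chance.

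Several questions remain open. First, we do not know whether Theorem \ref{thm-main} holds for rationally dependent orders, where \eqref{Hj} can no longer be read off from the data. Second, our method gives no information about a region which no ray reaches. Third, the theorem is a uniqueness statement. It uses the fine structure of the initial value and analytic continuation, and we have not obtained a stability estimate. Finally, we have not treated a convection term, or coefficients depending on both $x$ and $t$; in the latter case the reduction to a wave kernel is not available.

\begin{thebibliography}{99}

\bibitem{AG92} E.E. Adams and L.W. Gelhar, Field study of dispersion in a heterogeneous aquifer: 2. Spatial moments analysis, Water Resour. Res. 28 (1992).

\bibitem{AS26} R. Ashurov and D. Shamuratov, Uniqueness for an inverse problem of determining orders and coefficients for multi-term time-fractional diffusion equation, arXiv:2611.20536.

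\bibitem{CNYY09} J. Cheng, J. Nakagawa, M. Yamamoto and T. Yamazaki, Uniqueness in an inverse problem for a one-dimensional fractional diffusion equation, Inverse Problems 25 (2009), 115002.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{HLO12} T. Helin, M. Lassas and L. Oksanen, An inverse problem for the wave equation with one measurement and the pseudorandom source, Anal. PDE 5 (2012).

\bibitem{HLO14} T. Helin, M. Lassas and L. Oksanen, Inverse problem for the wave equation with a white noise source, Comm. Math. Phys. 332 (2014).

\bibitem{H3} L. H\"ormander, The Analysis of Linear Partial Differential Operators III, Springer, 1985.

\bibitem{H4} L. H\"ormander, The Analysis of Linear Partial Differential Operators IV, Springer, 1985.

\bibitem{HK99} B.R. Hunt and V.Yu. Kaloshin, Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces, Nonlinearity 12 (1999).

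\bibitem{HSY92} B.R. Hunt, T. Sauer and J.A. Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, Bull. Amer. Math. Soc. 27 (1992).

\bibitem{IY24} O.Yu. Imanuvilov and M. Yamamoto, Inverse parabolic problem with initial data by a single measurement, preprint.

\bibitem{J26} J. Janno, Uniqueness of simultaneous reconstruction of general space- and time-dependent sources and initial states in fractional diffusion equations and systems from single boundary measurements, arXiv:2604.25266.

\bibitem{JK21} B. Jin and Y. Kian, Recovering multiple fractional orders in time-fractional diffusion in an unknown medium, Proc. R. Soc. A 477 (2021).

\bibitem{K22} Y. Kian, Simultaneous determination of different class of parameters for a diffusion equation from a single measurement, Inverse Problems 38 (2022).

\bibitem{KLLY21} Y. Kian, Z. Li, Y. Liu and M. Yamamoto, The uniqueness of inverse problems for a fractional equation with a single measurement, Math. Ann. 380 (2021).

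\bibitem{KOSY18} Y. Kian, L. Oksanen, E. Soccorsi and M. Yamamoto, Global uniqueness in an inverse problem for time fractional diffusion equations, J. Differential Equations 264 (2018).

\bibitem{KSY18} Y. Kian, E. Soccorsi and M. Yamamoto, On time-fractional diffusion equations with space-dependent variable order, Ann. Henri Poincar\'e 19 (2018).

\bibitem{KT59} A.N. Kolmogorov and V.M. Tikhomirov, $\ve$-entropy and $\ve$-capacity of sets in function spaces, Uspekhi Mat. Nauk 14 (1959).

\bibitem{LHY} Z. Li, X. Huang and M. Yamamoto, Initial-boundary value problems for multi-term time-fractional diffusion equations with $x$-dependent coefficients, arXiv:1802.06269.

\bibitem{LIY16} Z. Li, O.Yu. Imanuvilov and M. Yamamoto, Uniqueness in inverse boundary value problems for fractional diffusion equations, Inverse Problems 32 (2016), 015004.

\bibitem{LLY15} Z. Li, Y. Liu and M. Yamamoto, Initial-boundary value problems for multi-term time-fractional diffusion equations with positive constant coefficients, Appl. Math. Comput. 257 (2015).

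\bibitem{LY15} Z. Li and M. Yamamoto, Uniqueness for inverse problems of determining orders of multi-term time-fractional derivatives of diffusion equation, Appl. Anal. 94 (2015).

\bibitem{L11} Y. Luchko, Initial-boundary-value problems for the generalized multi-term time-fractional diffusion equation, J. Math. Anal. Appl. 374 (2011).

\bibitem{MK00} R. Metzler and J. Klafter, The random walk's guide to anomalous diffusion: a fractional dynamics approach, Phys. Rep. 339 (2000).

\bibitem{P79} A. Pierce, Unique identification of eigenvalues and coefficients in a parabolic problem, SIAM J. Control Optim. 17 (1979).

\bibitem{SY11} K. Sakamoto and M. Yamamoto, Initial value/boundary value problems for fractional diffusion-wave equations and applications to some inverse problems, J. Math. Anal. Appl. 382 (2011).

\bibitem{SYC91} T. Sauer, J.A. Yorke and M. Casdagli, Embedology, J. Stat. Phys. 65 (1991).

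\bibitem{T75} M.E. Taylor, Reflection of singularities of solutions to systems of differential equations, Comm. Pure Appl. Math. 28 (1975).

\end{thebibliography}

\end{document}
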